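\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}

\title[Rotational symmetry of pinched translators]{An elementary proof of the rotational symmetry of cylindrically pinched translators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bourni and Langford that a mean convex translator of dimension $n\geq 3$ obeying a cylindrical estimate and the matching gradient estimate is rotationally symmetric. The maximum principle shows that the principal radii of the horizontal cross-sections agree up to an error which tends to zero without any rescaling. A reflection then finishes the proof. No blow-down, asymptotic expansion or parabolic theory is used. The same argument gives their theorem for non-linear speeds.
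\end{abstract}

\maketitle

\section{Introduction}

This note concerns \emph{translators}, that is, immersed hypersurfaces $X:M^n\to\R^{n+1}$ whose mean curvature vector is the normal part of a fixed vector $T$:
\begin{equation}\label{eq:T}\tag{T}
\vec H=T^\perp\,.
\end{equation}
All hypersurfaces are smooth, connected and complete. Given a unit normal $\nu$, we write $A=d\nu$ for the second fundamental form, $\kappa_1\leq\dots\leq\kappa_n$ for its eigenvalues and $H$ for its trace, so that $\vec H=-H\nu$. Mean curvature flow moves a translator rigidly with velocity $T$, and translators model the type-II singularities of mean convex flows \cite{Hm95,HuSi99}.

The basic example for $n\geq 2$ is the rotationally symmetric bowl \cite{AW94,CSS07}. X.-J.~Wang \cite{Wa11} proved that it is the only entire convex translator when $n=2$, and that there are others when $n\geq 3$. Haslhofer \cite{Ha} characterized it in every dimension by non-collapsing and uniform two-convexity. Bourni and Langford replaced these conditions by two pointwise inequalities.

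\begin{theorem}[{\cite[Theorem 1.1]{BL}}]\label{thm:bowl}
Let $X:M^n\to\R^{n+1}$, $n\geq 3$, be a mean convex translator. Suppose that, for some $C_1<\infty$, it satisfies
\begin{enumerate}
\item the cylindrical estimate $|A|^2-\frac{1}{n-1}H^2<0$, and
\item the gradient estimate $|\nabla A|^2\leq -C_1\left(|A|^2-\frac{1}{n-1}H^2\right)H^2$.
\end{enumerate}
Then $M^n$ is rotationally symmetric.
\end{theorem}

As explained in \cite{BL}, the estimates of Huisken and Sinestrari \cite{HuSi09} make the theorem applicable to the translating blow-up limits of compact two-convex flows, embedded or not.

The proof in \cite{BL} has two halves. The first establishes that $H$ decays like the inverse square root of the height and identifies the blow-down as a shrinking cylinder. The second is Haslhofer's argument \cite[Sections 3--5]{Ha}, which blows down the Jacobi fields of rotations and applies a decay estimate for the linearized flow on the cylinder. More general theorems have appeared since. Bourni, Langford and Tinaglia \cite[Corollary 8.3]{BLT}, building on Wang's asymptotic analysis, removed the need for a gradient estimate; see also Spruck and Sun \cite{SpSu}. One can instead prove non-collapsing \cite{Na,BLL} and then quote \cite{Ha} or the classification of Brendle and Choi \cite{BC}. Each of these routes first produces a cylindrical limit and then improves the rate of convergence to it.

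Our purpose is to prove Theorem \ref{thm:bowl} without either step. Hypothesis (2) quickly gives $\kappa_1=O(H^3)$ at infinity. Hypothesis (1) then gives $\kappa_n-\kappa_2\leq\sqrt{2\kappa_1H}=O(H^2)$, which just fails to be enough. The main observation is that the maximum principle removes the square root: it gives $\kappa_n\leq\frac{1}{n-1}H$, and hence $\kappa_n-\kappa_2\leq\kappa_1$. It follows that the principal radii of a high cross-section, which are of size $1/H$, differ from each other by only $O(H)$. The cross-sections are therefore almost symmetric \emph{at the original scale}, and the comparison principle carries this symmetry down to the tip. Apart from the standard identities for hypersurfaces, we quote only Sacksteder's convexity theorem and the weak maximum principle.

Several ingredients have earlier sources. The way we locate the tip is that of \cite{Ha}. The maximum principle for $A/H$ is classical, and is used in \cite{BL}, as is the idea of playing (2) against the identity for $\nabla H$. A footnote in \cite[Section 5]{Ha} mentions that the maximum principle gives decay of a related tensor, but no use is made of this there. One-sided cylindrical estimates for $\kappa_n$ appear in \cite{BrHu,LaLy}. The reflection method is Alexandrov's, and its formulation through support functions follows Chow and Gulliver \cite{ChGu}. It was applied to translators by Mart\'in, Savas-Halilaj and Smoczyk \cite{MSHS}, who assume an expansion of the end; for surfaces, Hershkovits \cite{He} derived that expansion by neck improvement. Here we reflect only compact pieces, and we never need to know how fast the cross-sections grow.

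The argument also applies to the non-linear translator equation
\begin{equation}\label{eq:FT}\tag{FT}
F=-\inner{\nu}{T}\,,\qquad F=f(\kappa_1,\dots,\kappa_n)\,.
\end{equation}
Following \cite{BL}, call $f:\Gamma\to\R$ \emph{admissible} if $\Gamma\subset\R^n$ is an open symmetric cone and $f$ is smooth, symmetric and $1$-homogeneous, with positive partial derivatives.

\begin{theorem}\label{thm:bowlF}
Let $f:\Gamma\to\R$ be admissible, where $\Gamma$ contains the positive cone and the point $(0,1,\dots,1)$. Let $X:M^n\to\R^{n+1}$, $n\geq3$, be a solution of \eqref{eq:FT} such that, for some positive constants $C_0$ and $C_1$,
\begin{enumerate}
\item $\kappa_n-\kappa_2<C_0\kappa_1$, and
\item $|\nabla A|^2\leq C_1\kappa_1F^3$.
\end{enumerate}
Then $M^n$ is rotationally symmetric.
\end{theorem}

No convexity or concavity of $f$ is required. We check in Section \ref{sec:F} that this statement contains \cite[Theorem 1.3]{BL}. For non-collapsing ancient solutions of non-linear flows, see \cite{CLV}.

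\section{Preliminaries}\label{sec:prelims}

Let $M^n$ be as in Theorem \ref{thm:bowl}. By (1), $H>0$. The hypotheses are invariant under rotations and dilations, so we may take $T=e_{n+1}$. Then $H=-\inner{\nu}{e_{n+1}}\leq 1$, and the tangential part $V:=e_{n+1}+H\nu$ of $e_{n+1}$ satisfies
\begin{equation}\label{eq:V}
|V|^2=1-H^2\,,\qquad \nabla H=-A(V)\,,\qquad \nabla V=HA\,.
\end{equation}
By the Codazzi equation, $\nabla^2H=-\nabla_VA-HA^2$. Inserting this into Simons' identity $\Delta A=\nabla^2H+HA^2-|A|^2A$, and then taking the trace, gives
\begin{equation}\label{eq:Laplace}
\Delta A+\nabla_VA+|A|^2A=0\,,\qquad \Delta H+\nabla_VH+|A|^2H=0\,.
\end{equation}
In view of the algebraic identity
\[
H^2-(n-1)|A|^2=2\kappa_1H-n\kappa_1^2-\sum_{1<i<j}(\kappa_j-\kappa_i)^2\,,
\]
the hypotheses imply
\begin{equation}\label{eq:hyp}
\kappa_1>0\,,\qquad (\kappa_n-\kappa_2)^2\leq 2\kappa_1H\,,\qquad |\nabla A|^2\leq C_1\kappa_1H^3\,.
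\end{equation}

Sacksteder's theorem \cite{Sack} says that a complete connected hypersurface of dimension $n\geq2$ with $A>0$ is embedded as the boundary of a closed convex set. As $M^n$ contains no segment, its Gauss map is injective. The outward normal $\nu$ always points downwards, so the convex set is the epigraph of a smooth function $u$, with $D^2u>0$, on an open convex set $\Omega\subset\R^n$. Its horizontal slices
\[
K_t:=\{x\in\Omega:u(x)\leq t\}
\]
are closed in $\R^n$, and \eqref{eq:T} reads
\begin{equation}\label{eq:graph}
\Delta u-\frac{D^2u(Du,Du)}{1+|Du|^2}=1\,.
\end{equation}
This equation is invariant under isometries of $\R^n$. The difference of two solutions satisfies a linear elliptic equation with no zeroth order term. So, by the weak maximum principle \cite[Theorem 3.1]{GT}, two solutions which are ordered on the boundary of a compact set are ordered throughout it.

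The last preliminary is a fact about convex bodies. It is a version of the classical stability of umbilic hypersurfaces (cf.~\cite{Po}). What matters for us is that the error does not depend on the size of the body.

\begin{lemma}[Reflection lemma]\label{lem:reflection}
Let $K\subset\R^n$, $n\geq3$, be a compact convex body with smooth, positively curved boundary. Suppose that at each point of $\partial K$ any two principal radii differ by at most $\eps$. Let $e$ be a unit vector, let $p\in\partial K$ be a point whose normal is orthogonal to $e$, and set $\lambda:=\inner{p}{e}+5\eps$. Then the reflection
\[
x\mapsto x^*:=x-2(\inner{x}{e}-\lambda)e
\]
maps the cap $K\cap\{\inner{x}{e}\geq\lambda\}$ into $K$.
\end{lemma}
\begin{proof}
Let $Y:S^{n-1}\to\partial K$ be the inverse of the Gauss map, and let $\sigma(z):=\inner{Y(z)}{z}=\max_{x\in K}\inner{x}{z}$ be the support function. The differential $dY_z$ is a symmetric endomorphism of $z^\perp$ whose eigenvalues are the principal radii. It is therefore within $\eps/2$ of a multiple of the identity, and $|\inner{dY_z(w)}{v}|\leq\eps/2$ for orthonormal $v,w\in z^\perp$. Given a unit vector $v$, any two points of $S^{n-1}\cap v^\perp$ are joined in that sphere by an arc of length at most $\pi$, because $n\geq 3$. Integrating along the arc, we obtain
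\begin{equation}\label{eq:shadow}
|\inner{Y(z)-Y(z')}{v}|\leq\tfrac{\pi}{2}\eps\qquad\text{for all }z,z'\in S^{n-1}\cap v^\perp\,.
\end{equation}

Let $x$ lie in the cap. We must show that $\inner{x^*}{z}\leq\sigma(z)$ for every $z\in S^{n-1}$. If $\inner{z}{e}\geq0$, then $\inner{x^*}{z}\leq\inner{x}{z}\leq\sigma(z)$. Otherwise, set $d:=-2\inner{z}{e}>0$ and let $\bar z:=z+de\in S^{n-1}$ be the mirror image of $z$. Join $z$ to $\bar z$ by a unit speed great circle arc $\gamma$ of length at most $\frac\pi2d$, and choose a unit vector $z_0$ orthogonal to the plane of $\gamma$. Both $\gamma$ and $z_0$ are orthogonal to $\gamma'$, while both $z_0$ and the normal at $p$ are orthogonal to $e$. Applying \eqref{eq:shadow} with $v=\gamma'$ and then with $v=e$ gives
\begin{align*}
\sigma(\bar z)-\sigma(z)=\int\inner{Y(\gamma)}{\gamma'}ds
&\leq\inner{Y(z_0)}{e}d+\tfrac{\pi^2}{4}\eps d\\
&\leq\Big(\inner{p}{e}+\tfrac\pi2\eps+\tfrac{\pi^2}{4}\eps\Big)d\leq\lambda d\,.
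\end{align*}
Hence $\inner{x^*}{z}=\inner{x}{\bar z}-\lambda d\leq\sigma(\bar z)-\lambda d\leq\sigma(z)$.
\end{proof}

\section{Proof of Theorem \ref{thm:bowl}}\label{sec:proof}

Our first task is to find the tip. Below, limits at infinity and the symbol $O(\,\cdot\,)$ refer to points leaving every compact subset of $M^n$.

\begin{lemma}\label{lem:Hto0}
$H\to0$ at infinity.
\end{lemma}
\begin{proof}
By \eqref{eq:hyp}, $|A|\leq H\leq1$ and $|\nabla A|$ is bounded. So there is $r>0$ such that every $q\in M^n$ has a neighbourhood which is a graph of slope at most $1$ over the ball of radius $r$ in $T_qM^n$. Fix a non-negative radial cut-off function on this ball, equal to $1$ near the centre, and let $\eta_q$ be its lift to the graph. If $\varphi\geq 0$ is Lipschitz on $M^n$ and $\int\eta_q\varphi\to0$ as $q\to\infty$, then $\varphi\to0$ at infinity. We use this twice.

First, the injectivity of the Gauss map gives $\int\kappa_1^n\leq\int\det A\leq|S^n|$. Taking $\varphi=\kappa_1^n$, we find that $\kappa_1\to0$, and so $|\nabla A|\to0$ by \eqref{eq:hyp}. Second, by \eqref{eq:Laplace},
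\[
\int\eta_q|A|^2H=\int\big(\inner{\nabla\eta_q}{\nabla H}-\eta_q\nabla_VH\big)\to0\,.
\]
Taking $\varphi=|A|^2H\geq H^3/n$ completes the proof.
\end{proof}

Thus $H$ has a maximum point. At that point $A(V)=-\nabla H=0$, so $V=0$ and $u$ attains its unique minimum. We translate this point to the origin. Then $K_0=\{0\}$, so the epigraph of $u$ contains no horizontal ray. Consequently each $K_t$, $t>0$, is a compact convex body, and its boundary $\{u=t\}$ is smooth and positively curved.

Next, \eqref{eq:V} gives $\kappa_1|V|\leq|\nabla H|$, while \eqref{eq:hyp} gives $|\nabla H|^2\leq nC_1\kappa_1H^3$. Since $|V|\to1$, these two inequalities imply
\begin{equation}\label{eq:decay}
\kappa_1=O(H^3)\qquad\text{and}\qquad|\nabla H|=O(H^3)\,.
\end{equation}

We now sharpen the cylindrical estimate.

\begin{lemma}[Upper bound for $\kappa_n$]\label{lem:kappan}
$\kappa_n\leq\frac{1}{n-1}H$ everywhere on $M^n$.
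\end{lemma}
\begin{proof}
The eigenvalues $z_i=\kappa_i/H$ of $Z:=A/H$ are positive and sum to $1$. At infinity, $z_1\to0$ by \eqref{eq:decay}, and then $z_n-z_2\to0$ by \eqref{eq:hyp}. So $z_2,\dots,z_n\to\frac1{n-1}$.

By \eqref{eq:Laplace}, $Z$ is annihilated by $\mathcal L:=\Delta+\nabla_{V+2\nabla\log H}$. For an integer $m\geq2$, computing in an orthonormal eigenbasis of $Z$ gives
\[
\mathcal L\tr(Z^m)=m\sum_{a=0}^{m-2}\sum_{i,j,k}z_i^az_j^{m-2-a}(\nabla_kZ_{ij})^2\geq0\,.
\]
By the weak maximum principle, $\tr(Z^m)$ is at most its limit at infinity. In particular, $z_n^m\leq(n-1)^{1-m}$. Take $m$-th roots and let $m\to\infty$.
\end{proof}

The trace turns this one-sided bound into a two-sided one. Let $\eps_t$ denote the largest difference between two principal radii at a common point of $\partial K_t$.

\begin{lemma}[Roundness of the cross-sections]\label{lem:radii}
$\eps_t\to0$ as $t\to\infty$.
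\end{lemma}
\begin{proof}
The tangent space of the cross-section $\partial K_t\times\{t\}$ is the orthogonal complement of $V$ in $TM^n$. Let $\mu_1,\dots,\mu_{n-1}$ be the eigenvalues of the restriction of the form $A$ to this space. The horizontal part of $\nu$ is $|V|$ times the unit normal of $\partial K_t$, so the principal radii of $\partial K_t$ are $|V|/\mu_i$. By \eqref{eq:V} and \eqref{eq:decay},
\begin{equation}\label{eq:trace}
\sum_{i=1}^{n-1}\Big(\frac{H}{n-1}-\mu_i\Big)=\frac{A(V,V)}{|V|^2}\leq\frac{|\nabla H|}{|V|}=O(H^3)\,.
\end{equation}
Every summand is non-negative by Lemma \ref{lem:kappan}, so every summand is $O(H^3)$. Therefore
\[
\frac{|V|}{\mu_i}-\frac{|V|}{\mu_j}=|V|\,\frac{\mu_j-\mu_i}{\mu_i\mu_j}=O(H)\,,
\]
and this tends to zero by Lemma \ref{lem:Hto0}.
\end{proof}

It remains to reflect.

\begin{proof}[Proof of Theorem \ref{thm:bowl}]
Fix a unit vector $e\in\R^n$. For each $t>0$, choose $p_t\in\partial K_t$ with normal orthogonal to $e$. Set $\lambda_t:=\inner{p_t}{e}+5\eps_t$, and let $R_t$ be the reflection in the hyperplane $\{\inner{x}{e}=\lambda_t\}$. By Lemma \ref{lem:reflection}, the solution $u\circ R_t$ of \eqref{eq:graph} is defined on the cap $K_t\cap\{\inner{x}{e}\geq\lambda_t\}$ and is at most $t$ there. On the curved part of the boundary of the cap we have $u=t$, and on the flat part we have $u=u\circ R_t$. By comparison,
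\begin{equation}\label{eq:reflect}
u(R_tx)\leq u(x)\qquad\text{for all $x\in K_t$ with }\inner{x}{e}\geq\lambda_t\,.
\end{equation}
This forces $\lambda_t\geq0$, since otherwise we could take $x=0$ and find a second minimum point of $u$. The same argument, with $-e$ in place of $e$ and the same $p_t$, gives $-\inner{p_t}{e}+5\eps_t\geq0$. Thus $0\leq\lambda_t\leq10\eps_t$, and $\lambda_t\to0$ by Lemma \ref{lem:radii}.

Now let $x\in\Omega$, let $y\neq x$ be any point of $\R^n$ with $|y|=|x|$, and take $e=\frac{x-y}{|x-y|}$. Then $\inner{x}{e}>0$ and $R_tx\to y$ as $t\to\infty$. For large $t$, \eqref{eq:reflect} places $R_tx$ in the closed set $K_{u(x)}$. Hence $y\in\Omega$ and $u(y)\leq u(x)$. Exchanging $x$ and $y$ gives $u(y)=u(x)$, so $M^n$ is rotationally symmetric about the vertical axis.
\end{proof}

\section{Non-linear speeds}\label{sec:F}

We first explain why Theorem \ref{thm:bowlF} contains \cite[Theorem 1.3]{BL}. There, $f$ is a convex or concave admissible function whose (convex) domain contains the open faces of the positive cone, and hence the positive cone itself. The gradient estimate is our hypothesis (2). The cylindrical estimate has one of the two forms below, where $\beta:=f(0,1,\dots,1)>0$, and we show that each implies our hypothesis (1). By symmetry and Euler's identity, the tangent plane to $f/\beta$ at $(0,1,\dots,1)$ is the graph of
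\[
\ell(z):=az_1+\frac{z_2+\dots+z_n}{n-1}
\]
for some $a>0$.

\subsection{Convex speeds}
The cylindrical estimate is $\kappa_1+\kappa_2>F/\beta$. Convexity gives $f/\beta\geq\ell$. Evaluating this at $(1,0,1,\dots,1)$ shows that $a\leq\frac1{n-1}<1$. Evaluating it at the principal curvatures gives
\[
\kappa_1+\kappa_2>a\kappa_1+\kappa_2+\frac{\kappa_n-\kappa_2}{n-1}\,,
\]
which is (1) with $C_0=(n-1)(1-a)$.

\subsection{Concave speeds}
The cylindrical estimate is $\kappa_n<F/\beta$. Now $f/\beta\leq\ell$, so
\[
\kappa_n<a\kappa_1+\kappa_n-\frac{\kappa_n-\kappa_2}{n-1}\,,
\]
which is (1) with $C_0=(n-1)a$.

\subsection{Proof of Theorem \ref{thm:bowlF}}
Hypothesis (1) is already linear in $\kappa_1$, so no analogue of Lemma \ref{lem:kappan} is needed. We go through the other steps in order.

By (1), $\kappa_1>0$, and $(\kappa_1,\dots,\kappa_n)/|A|$ lies in the compact set
\[
\{z:|z|=1,\ 0\leq z_1\leq\dots\leq z_n,\ z_n-z_2\leq C_0z_1\}\subset\Gamma\,.
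\]
On this set $Df$ is bounded, and $f$ is positive by Euler's identity. By homogeneity, there is a constant $C$ such that
\begin{equation}\label{eq:comparable}
C^{-1}|A|\leq F\leq C|A|\qquad\text{and}\qquad|\nabla F|\leq C|\nabla A|\,.
\end{equation}
Normalize $T=e_{n+1}$ and set $V:=e_{n+1}+F\nu$. As in Section \ref{sec:prelims}, $M^n$ is the graph of a function $u$ with $D^2u>0$, and \eqref{eq:V} holds with $F$ in place of $H$. The Codazzi equation then gives $\Delta F+\nabla_VH+|A|^2F=0$.

Since $F\leq1$, both $|A|$ and $|\nabla A|$ are bounded. The proof of Lemma \ref{lem:Hto0} shows first that $\kappa_1\to0$ and $|\nabla A|\to0$, and then that
\[
\int\eta_q|A|^2F=\int\big(\inner{\nabla\eta_q}{\nabla F}-\eta_q\nabla_VH\big)\to0\,.
\]
Thus $F\to0$. As before, $u$ has a unique minimum point, which we move to the origin, and the sets $K_t$ are compact. The inequalities $\kappa_1|V|\leq|\nabla F|$ and $|\nabla F|^2\leq C^2C_1\kappa_1F^3$ show that $\kappa_1$ and $|\nabla F|$ are $O(F^3)$. In place of \eqref{eq:trace} we use
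\[
\sum_{i=1}^{n-1}(\kappa_n-\mu_i)=(n-1)\kappa_n-H+\frac{A(V,V)}{|V|^2}\leq(n-1)C_0\kappa_1+\frac{|\nabla F|}{|V|}=O(F^3)\,.
\]
The summands are non-negative, and $\kappa_n$ is comparable to $F$ by \eqref{eq:comparable}. So the principal radii of $\partial K_t$ differ by $O(F)$, and $\eps_t\to0$.

Finally, \eqref{eq:FT} has the form $G(D^2u,Du)=0$, where $G$ is smooth and elliptic on the convex set $\{(Q,\xi):Q>0,\ \xi\in\R^n\}$. This equation is invariant under isometries of $\R^n$. The difference $u\circ R_t-u$ therefore again satisfies a linear elliptic equation with no zeroth order term, and the reflection argument at the end of Section \ref{sec:proof} applies without change.\qed

\end{document}
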